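# Stabilization of three-dimensional trapless dipolar Bose-Einstein condensates by a modulated three-body interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a dipolar Bose-Einstein condensate with no trap in any direction and with rapidly oscillating binary and three-body couplings. Earlier predictions of its stability rest on a Gaussian ansatz in a planar reduction; we use neither. When the three-body coupling is modulated, the averaged contact energy has ground states at large atom numbers if and only if the mean three-body interaction is attractive or the mean scattering length is below the dipolar length. The first case allows arbitrarily strong binary repulsion. For interactions of any sufficiently short nonzero range, we prove that solutions of the *non-averaged* Gross-Pitaevskii equation stay close to these ground states. They do so for a time proportional to the frequency under periodic modulation, and for all time under chirped modulation. The required frequency depends on the range, but the limiting states do not. Against three-body attraction, binary modulation alone gives no range-independent energy bound.

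## 1. Introduction

Dipolar Bose-Einstein condensates (BECs) combine tunable short-range collisions with an anisotropic long-range force [1]. Whether these interactions can hold a cloud together without a trap depends on the scattering length $a$, the dipolar length $a_{dd}$, and higher-order effects such as three-body collisions.

For constant couplings, Luo and Stylianou studied the three-dimensional (3D) Gross-Pitaevskii (GP) equation with three-body repulsion, which admits self-bound ground states [2], and with three-body attraction [3]. In the attractive case the energy is unbounded below. The stationary states found for $a<a_{dd}$ are saddle points, and none exist for $a>a_{dd}$.

Rapid modulation of the scattering length, in analogy with the Kapitza pendulum, was proposed as a stabilizing mechanism in Refs. [4,5] and applied to dipolar gases in Ref. [6]. The averaged equation for strong modulation was derived in Ref. [7]. Its energy was shown to prevent collapse for the cubic equation in higher dimensions [8] and for the one-dimensional cubic-quintic equation [9]. Related models with time-dependent three-body terms or two components appear in Refs. [10,11]. The bounds of Refs. [8,9] concern the averaged equation, and both papers point out that they do not control the driven one.

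Sabari, Kishor Kumar, Radha and Malomed [12] predicted that modulation stabilizes a dipolar BEC with binary repulsion and three-body attraction, and that modulating the three-body term improves the stability. They averaged the equation for the width of a Gaussian in a planar model, which retains the axial trap. Their 3D simulations cover only the opposite signs, without modulation. Here we determine the signs that permit binding in 3D, with no ansatz. We then prove stability for the driven equation itself, assuming that the interactions have a nonzero range, which may be arbitrarily short.

Section 2 introduces the model and its averaged energy. Section 3 solves the minimization problem and identifies the role of the three-body modulation. Section 4 treats the non-averaged dynamics, and Section 5 concludes.

## 2. The model

With $\hbar$ and the atomic mass set to one, we consider on $\mathbb R^3$

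$$
\mathrm i\partial_t\psi=-\tfrac12\Delta\psi+\Big(w*\big[g(t)\,n+g_d\,\mathcal Dn+\chi(t)\,n^2\big]\Big)\psi,\qquad n=w*\rho,\quad \rho=|\psi|^2. \tag{1}
$$

Here $\int\rho=N$, $g=4\pi a$ and $g_d=4\pi a_{dd}\ge0$. The dipolar operator $\mathcal D$ is the Fourier multiplier $3k_z^2/|k|^2-1\in[-1,2]$.

The form factor is $w(x)=\ell^{-3}w_1(x/\ell)$, where $w_1$ is a fixed even, nonnegative Schwartz function of integral one. Thus $\ell$ is the range of the collisions. By $\ell=0$ we mean $w=\delta$, which gives the trapless 3D equation of Ref. [12].

The couplings are

$$
g(t)=g_0+\frac{d}{dt}\gamma_2(\theta(t)),\qquad \chi(t)=\chi_0+\frac{d}{dt}\gamma_3(\theta(t)),\qquad \dot\theta=\Omega(t). \tag{2}
$$

The functions $\gamma_2,\gamma_3$ are $C^1$, $2\pi$-periodic and of mean zero. The frequency $\Omega(t)$ is continuous, positive and nondecreasing. Constant $\Omega$ and $\gamma_m\propto\cos\theta$ give the sinusoidal drive of Ref. [12]. As in Refs. [7–9], the modulation amplitudes are proportional to $\Omega$.

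For $\ell>0$, the potential in Eq. (1) is a locally Lipschitz map from $L^2$ to every $W^{k,\infty}$. The contraction principle, conservation of $N$ and Gronwall's lemma therefore give global well-posedness in every $H^k$.

We remove the large terms by the phase transformation of Ref. [7]:

$$
u=e^{\mathrm iS}\psi,\qquad S=\gamma_2S_2+\gamma_3S_3,\qquad S_2=w*n,\quad S_3=w*n^2. \tag{3}
$$

It leaves $\rho$ unchanged. Put $p=-\mathrm i\nabla$, $A=\nabla S$ and $j=\operatorname{Im}(\bar u\nabla u)$. The derivatives of $S_2,S_3$ with respect to $\rho$ are the symmetric operators

$$
L_2f=w*w*f,\qquad L_3f=2w*\big(n\,(w*f)\big).
$$

For $\ell>0$, Eq. (1) is exactly equivalent to

$$
\mathrm i\partial_tu=hu,\qquad h=\tfrac12(p-A)^2+\Phi-\sum_{m=2,3}\gamma_mL_m\partial_t\rho, \tag{4}
$$

where $\partial_t\rho=-\nabla\cdot(j-\rho A)$ and $\Phi=w*[g_0n+g_d\mathcal Dn+\chi_0n^2]$. This equation reads $\mathrm i\partial_tu=\delta H/\delta\bar u$ with

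$$
H=\frac12\int|(p-A)u|^2+V[n],\qquad V[n]=\frac12\int n\,(g_0+g_d\mathcal D)\,n+\frac{\chi_0}{3}\int n^3 .
$$

Let $\langle\cdot\rangle$ denote the mean over $\theta$. The averaged energy is

$$
E_\ell=F_\ell+V[n],\qquad F_\ell=T+K_\ell,\qquad T=\frac12\int|\nabla u|^2,\qquad K_\ell=\frac12\Big\langle\int\rho|\nabla S|^2\Big\rangle. \tag{5}
$$

We also use it for contact interactions, where

$$
K_0=\frac12\int\rho\,q(\rho)|\nabla\rho|^2\in[0,\infty],\qquad q(s)=\big\langle(\gamma_2+2\gamma_3s)^2\big\rangle .
$$

## 3. The variational method

Except in Proposition 1, we assume that the three-body coupling is modulated, $\gamma_3\not\equiv0$. In this section the constants $C$ do not depend on $\ell$, $N$ or $u$.

The Kapitza energy $K_\ell$ vanishes on a point mass, so by itself it cannot prevent collapse below the range. Together with the kinetic energy it does.

**Lemma 1.** *Let $\ell\ge0$, and let $u\in H^1$ have mass $N$ and $F=F_\ell[u]<\infty$. Then*

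$$
\int(1+n)|\nabla n|^2+\|n\|_9^3\le CF, \tag{6}
$$

$$
E_\ell[u]\ge\tfrac12F-C\,(N^{7/5}+N^3),\qquad |V[n]|\le CN^{2/3}F. \tag{7}
$$

*Proof.* Let $\ell>0$, and put $I_0=\int|\nabla n|^2$ and $I_1=\int n|\nabla n|^2$. Since $w$ is even,

$$
\int\nabla\rho\cdot\nabla S=\gamma_2I_0+2\gamma_3I_1 .
$$

Also $|\nabla\rho\cdot\nabla S|\le|\nabla u|^2+\rho|\nabla S|^2$. Taking absolute values *before* averaging over $\theta$ gives

$$
2\langle|\gamma_3|\rangle I_1\le2F+\langle|\gamma_2|\rangle I_0 .
$$

By Cauchy-Schwarz, $|\nabla n|^2\le4n\,(w*|\nabla u|^2)$, and hence $I_0\le(8TI_1)^{1/2}$. Young's inequality now yields $I_0+I_1\le CF$. For $\ell=0$ the same inequalities hold between the integrands, and we absorb pointwise. Sobolev's inequality for $n^{3/2}$ completes the proof of (6).

Next, $\int n^3\le N^{3/4}\|n\|_9^{9/4}$ and $\int n^3\le\|u\|_6^6\le CT^3$. Thus

$$
\int n^3\le C\min\{N^{3/4}F^{3/4},F^3\},\qquad \int n^2\le\Big(N\int n^3\Big)^{1/2}.
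$$

These bounds give $|V|\le C(N^{7/8}F^{3/8}+N^{3/4}F^{3/4})$, and so the first part of (7). Geometric means of the two entries in the minimum give $\int n^3\le CN^{2/3}F$ and $\int n^3\le CN^{1/3}F^2$, and so the second part. ∎

Define $e(N)=\inf\{E_0[u]:\|u\|_2^2=N\}$, and let $\mathcal G_N$ be the set of minimizers, which we call ground states. The critical atom number is

$$
N_c=\inf\Big\{\|u\|_2^2\,\big(F_0[u]/|V[\rho]|\big)^{3/2}:\ u\in H^1,\ V[\rho]<0\Big\}, \tag{8}
$$

with $\inf\emptyset=\infty$.

**Theorem 1.**

*(i) $N_c>0$. Moreover, $N_c<\infty$ if and only if $\chi_0<0$ or $g_0<g_d$.*

*(ii) If $N<N_c$, then $e(N)=0$ and $\mathcal G_N$ is empty. If $N>N_c$, then $e(N)<0$ and $\mathcal G_N$ is a nonempty set of bounded functions.*

*(iii) Let $N>N_c$, $0\le\ell_k\to0$, $\|u_k\|_2^2\to N$ and $\limsup E_{\ell_k}[u_k]\le e(N)$. Then a subsequence of translates of $u_k$ converges in $H^1$ to an element of $\mathcal G_N$.*

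*Proof.* We use concentration-compactness, as was done for other quasilinear energies in Ref. [13].

*Step 1: the threshold.* Positivity of $N_c$ follows from (7). There are three cases for finiteness.

- If $\chi_0\ge0$ and $g_0\ge g_d$, then $V\ge0$ by Plancherel's theorem.
- If $\chi_0<0$, a test function of large amplitude has $V<0$.
- If $g_0<g_d$, stretch a test function along $z$. Then $\int\rho\mathcal D\rho/\int\rho^2\to-1$ by dominated convergence, so the quadratic part of $V$ becomes negative. Lowering the amplitude makes $V<0$.

This proves (i).

The dilation $u(x/\lambda)$ multiplies the mass by $\lambda^3$, has energy $\lambda F_0+\lambda^3V$, and preserves the quotient in (8). Hence $e(N)<0$ for $N>N_c$. For $N<N_c$, definition (8) gives $E_0\ge[1-(N/N_c)^{2/3}]F_0>0$. Spreading a test function at fixed mass then shows that $e(N)=0$, and this value is not attained.

Dilating to mass $N$, with $\lambda>1$, also gives

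$$
E_0[U]>\frac{N'}{N}\,e(N)\qquad\text{whenever } 0<N'=\|U\|_2^2<N. \tag{9}
$$

*Step 2: splitting of $V$.* Take a sequence as in (iii). By Lemma 1, $F_{\ell_k}[u_k]$ is bounded, so $u_k$ is bounded in $H^1$. The profile decomposition [14] provides a subsequence, functions $U_i\in H^1$ and points $x_k^i$ such that

$$
u_k=\sum_{i\le\nu}U_i(\cdot-x_k^i)+r_k^\nu,\qquad \lim_{\nu\to\infty}\limsup_{k\to\infty}\|r_k^\nu\|_4=0 .
$$

In addition, $|x_k^i-x_k^{i'}|\to\infty$ for $i\ne i'$, and $u_k(\cdot+x_k^i)\rightharpoonup U_i$ in $H^1$. The masses $N_i=\|U_i\|_2^2$ satisfy $\sum N_i\le N$.

Put $\rho_i=|U_i|^2$ and $R_k^\nu=n_k-\sum_{i\le\nu}\rho_i(\cdot-x_k^i)$. Since $\ell_k\to0$, we have $\lim_\nu\limsup_k\|R_k^\nu\|_2=0$. By Rellich's theorem, $n_k(\cdot+x_k^i)\to\rho_i$ in $L^2_{\rm loc}$.

Fatou's lemma on disjoint balls and (6) show that $\sum_i\|\rho_i\|_9^9<\infty$. Thus $\limsup_k\|R_k^\nu\|_9$ is bounded uniformly in $\nu$, and interpolation makes $R_k^\nu$ small in $L^3$ as well.

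The functional $V$ is Lipschitz on bounded subsets of $L^2\cap L^3$, and is asymptotically additive over diverging translates. Therefore

$$
\limsup_k\Big|V[n_k]-\sum_{i\le\nu}V[\rho_i]\Big|=:\epsilon_\nu\longrightarrow0\qquad(\nu\to\infty). \tag{10}
$$

*Step 3: lower semicontinuity.* Fix $\theta$ and $i$, and translate by $x_k^i$. By (6), $\nabla n_k$ is bounded in $L^2$, and $n_k\nabla n_k=n_k^{1/2}\cdot n_k^{1/2}\nabla n_k$ is bounded in $L^{9/5}$. It follows that

$$
\nabla S[u_k]\rightharpoonup\nabla(\gamma_2\rho_i+\gamma_3\rho_i^2)\quad\text{in }L^{9/5}_{\rm loc}.
$$

Since $|u_k|\to|U_i|$ strongly in the dual space $L^{9/4}_{\rm loc}$, the products $|u_k|\nabla S[u_k]$ converge as distributions. Their $L^2$ norms on balls are therefore lower semicontinuous. Summing over disjoint balls and using Fatou's lemma in $\theta$, we obtain

$$
\liminf K_{\ell_k}[u_k]\ge\sum_iK_0[U_i],\qquad \liminf T[u_k]\ge\sum_iT[U_i]. \tag{11}
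$$

*Step 4: compactness.* Equations (10) and (11) give $e(N)\ge\sum_{i\le\nu}E_0[U_i]-\epsilon_\nu$. Since $e(N)<0$, this can be written as

$$
\sum_{i\le\nu}\Big(E_0[U_i]-\frac{N_i}Ne(N)\Big)+|e(N)|\Big(1-\sum_{i\le\nu}\frac{N_i}N\Big)\le\epsilon_\nu .
$$

Every term on the left is nonnegative. Let $\nu\to\infty$ and use (9). Exactly one profile $U$ is nonzero, and it has mass $N$ and energy $e(N)$.

The translates of $u_k$ thus converge to $U$ in $L^2$. Equations (10) and (11) also force $T[u_k]\to T[U]$, so the convergence holds in $H^1$. This proves (iii). Taking $\ell_k=0$ gives the existence claimed in (ii).

*Step 5: boundedness.* If $U\in\mathcal G_N$, then $|U|\in\mathcal G_N$. As in Ref. [13], change variables to $f=Z(|U|)$, where

$$
Z(0)=0,\qquad Z'(s)=\big[1+4s^4q(s^2)\big]^{1/2}\asymp1+s^4 .
$$

Then $F_0[|U|]=\frac12\int|\nabla f|^2$. Varying $f$ by test functions gives

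$$
-\Delta f=2|U|\,(\mu-g_0\rho-g_d\mathcal D\rho-\chi_0\rho^2)/Z'(|U|),
$$

with a Lagrange multiplier $\mu$. The right side is bounded by a multiple of $|U|+|\mathcal D\rho|\in L^2$. Hence $f\in W^{1,6}\subset L^\infty$. ∎

The next statement shows that the hypothesis $\gamma_3\not\equiv0$ is necessary in Lemma 1.

**Proposition 1.** *Let $\chi_0<0$ and $\gamma_3\equiv0$, with $\gamma_2$ arbitrary. For every $N>0$,*

$$
\lim_{\ell\to0}\ \ell^6\inf_{\|u\|_2^2=N}E_\ell[u]=\frac{\chi_0}3N^3\int w_1^3<0 .
$$

*Proof.* Young's convolution inequality gives $\int n^3\le N^3\ell^{-6}\int w_1^3$ and $\int n^2=O(\ell^{-3})$. This yields the lower bound.

For the upper bound, take $u=b^{-3/2}\varphi(x/b)$, where $\varphi$ is an even test function of mass $N$. Then $S_2$ is even and its second derivatives are $O(\ell^{-5})$. Hence $|\nabla S_2|=O(b\ell^{-5})$ on the support of $u$, and

$$
F_\ell=O(b^{-2}+b^2\ell^{-10}).
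$$

Choose $b=\ell^{5/2}$. Then $F_\ell=O(\ell^{-5})$, while $\ell^6\int n^3\to N^3\int w_1^3$ because $b/\ell\to0$. ∎

A finite range always stops collapse at the microscopic scale [15]. Proposition 1 says that binary modulation leaves the leading energy of that collapsed state unchanged, whereas Lemma 1 says that any three-body modulation eliminates it. The contact energy does not show this difference, since $K_0$ controls $\int\rho|\nabla\rho|^2$ in both cases.

For three-body attraction, the energy of a large cloud has a closed form.

**Proposition 2.** *Let $\chi_0<0$, $\sigma^2=\langle\gamma_3^2\rangle>0$ and $\kappa=|\chi_0|/(14\sigma^2)$. As $N\to\infty$,*

$$
e(N)=-\frac4{21\pi}\,|\chi_0|\,\kappa^{3/4}N^{3/2}\,\big(1+o(1)\big). \tag{12}
$$

*Proof.* Put $G[\rho]=\int\rho|\nabla(\rho^2)|^2$. We use the sharp Gagliardo-Nirenberg inequality of Del Pino and Dolbeault [16], in the case of exponent $1/5$, applied to $\rho^{5/2}$:

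$$
\int\rho^3\le(2^6\pi^4)^{-1/7}\,G[\rho]^{3/7}\Big(\int\rho\Big)^{6/7}.
$$

Equality holds for multiples and dilates of $(1-|x|^2)_+^{1/2}$. Minimizing over the value of $G$ shows that the functional

$$
E_\infty[\rho]=\frac{\sigma^2}2G[\rho]-\frac{|\chi_0|}3\int\rho^3
$$

has, at mass $N$, exactly the minimum given by the leading term of (12). The minimum is attained at $\rho_N=[\kappa(R^2-|x|^2)_+]^{1/2}$, where $R^4=4N/(\pi^2\sqrt\kappa)$.

For the lower bound, put $\tilde\rho=(\rho-\rho_*)_+$ with $\rho_*=\langle\gamma_2^2\rangle^{1/2}/(2\sigma)$. The triangle inequality gives $q(\rho)\ge4\sigma^2\tilde\rho^2$, so $K_0\ge\frac12\sigma^2G[\tilde\rho]$. Moreover,

$$
\int\rho^3\le\int\tilde\rho^3+3\rho_*\int\rho^2,\qquad \int\rho^2\le\epsilon\int\rho^3+N/\epsilon .
$$

For small $\epsilon$ it follows that

$$
E_0\ge\frac{\sigma^2}2G[\tilde\rho]-\frac{|\chi_0|}3(1+C\epsilon)\int\tilde\rho^3-\frac{CN}\epsilon .
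$$

Since $\int\tilde\rho\le N$, the choice $\epsilon=N^{-1/4}$ gives the lower bound in (12), with error $O(N^{5/4})$.

For the upper bound, take $u=N^{1/8}\varphi(x/N^{1/4})$, where $\varphi\ge0$ is Lipschitz, compactly supported and of mass one. Then $E_0[u]=N^{3/2}E_\infty[\varphi^2]+O(N^{5/4})$. Choose $\varphi$ proportional to $(\rho_1^{1/2}-\epsilon)_+$, where $\rho_1$ is the minimizer of $E_\infty$ of mass one. Let $N\to\infty$ and then $\epsilon\to0$. ∎

Table 1 collects the cases. The $^{52}$Cr example of Ref. [12] with a modulated three-body term has $a=25a_0>a_{dd}=16a_0$ and $\chi_0<0$, so its signs fall in the first row.

**Table 1.** Binding of a 3D trapless dipolar BEC.

| $\chi_0$ | $g_0$ | Three-body modulation | Result |
|---|---|---|---|
| $<0$ | any | yes | Ground states for $N>N_c$ |
| $\ge0$ | $<g_d$ | yes | Ground states for $N>N_c$ |
| $\ge0$ | $\ge g_d$ | yes | No ground state for any $N$ |
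| $<0$ | any | no | Minimum energy of order $-\ell^{-6}$ |

## 4. Three-dimensional dynamics

We return to the driven equation with $\ell>0$. Its solutions do not conserve $E_\ell$, and we measure the drift by

$$
\tau(t)=\frac1{\Omega(0)}+\int_0^t\frac{dt'}{\Omega(t')} .
$$

A direct averaging estimate would require more derivatives than the energy controls. We recover them from the local smoothing effect of Schrödinger evolution, using the commutator method and a summation over cubes [17].

**Lemma 2.** *For $\ell>0$ and $M>0$ there is a constant $C_{\ell,M}$, independent of $\Omega(\cdot)$, with the following property. If a solution of Eq. (4) satisfies $\|u\|_{H^1}\le M$ on $[0,t]$, then*

$$
\big|E_\ell[u(t)]-E_\ell[u(0)]\big|\le C_{\ell,M}\,\tau(t).
$$

*Proof.* By continuous dependence, we may assume that $u$ lies in every $H^k$. Constants may now depend on $\ell$ and $M$, but not on $\Omega$. We work on an interval $J=[t_0,t_1]\subset[0,t]$ of length at most one.

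*Step 1: the rate of change.* Expanding $H$ gives $H=E_\ell+\sum_\alpha f_\alpha(\theta)P_\alpha[u]$, with $\langle f_\alpha\rangle=0$. The terms are

$$
P_m=-\int j\cdot\nabla S_m,\qquad f_m=\gamma_m,
$$

$$
P_{mm'}=\frac12\int\rho\,\nabla S_m\cdot\nabla S_{m'},\qquad f_{mm'}=\gamma_m\gamma_{m'}-\langle\gamma_m\gamma_{m'}\rangle .
$$

Each has a gradient of the form $\delta P_\alpha/\delta\bar u=(b_\alpha\cdot p-\frac{\mathrm i}2\nabla\cdot b_\alpha+c_\alpha)u$, where

$$
b_m=-\nabla S_m,\qquad c_m=L_m\nabla\cdot j,\qquad b_{mm'}=0,
$$

$$
c_{mm'}=\tfrac12\big[\nabla S_m\cdot\nabla S_{m'}-L_m\nabla\cdot(\rho\nabla S_{m'})-L_{m'}\nabla\cdot(\rho\nabla S_m)\big].
$$

Likewise $\delta E_\ell/\delta\bar u=(-\frac12\Delta+Y)u$, with $Y=\Phi+\sum\langle\gamma_m\gamma_{m'}\rangle c_{mm'}$.

The flow generated by $E_\ell$ does not change $E_\ell$. Hence $dE_\ell/dt=\sum_\alpha f_\alpha(\theta)B_\alpha$, where $B_\alpha$ is the derivative of $E_\ell$ in the direction $-\mathrm i\,\delta P_\alpha/\delta\bar u$. Dropping the index $\alpha$ and integrating by parts,

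$$
B=-\sum_{r,s}\int\partial_rb_s\operatorname{Re}(\partial_r\bar u\,\partial_su)-\int j\cdot\nabla c+\int\rho\,\Big(\tfrac14\Delta\nabla\cdot b+b\cdot\nabla Y\Big). \tag{13}
$$

We will show that

$$
\sup_J|B|+\int_J|\dot B|\,dt\le C. \tag{14}
$$

*Step 2: lower-order terms.* Call a function *regular* if each of its spatial derivatives, including order zero, is bounded by such a constant $C$.

The densities $\rho$ and $j$ are bounded in $L^1$. They enter $b,c,Y$ and the coefficients of $h$ only under convolutions with $w$. The dipolar kernel $\mathcal D(w*w)$ has bounded derivatives, because its Fourier transform decays rapidly. All these functions are therefore regular.

For smooth test functions and vector fields $\varphi$,

$$
\Big|\int\varphi\,\partial_t\rho\Big|\le C\|\varphi\|_{C^1},\qquad \Big|\int\varphi\cdot\partial_tj\Big|\le C\|\varphi\|_{C^3}.
$$

The first bound is the continuity equation. The second holds because the commutator of $h$ with $\varphi\cdot p+p\cdot\varphi$ has order two, so its quadratic form is bounded on $H^1$.

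The functions $b,c,Y$ have no explicit dependence on $\theta$. The last two bounds thus show that $\partial_tb,\partial_tc,\partial_tY$ are regular too. It follows that $|B|\le C$, and that the last two integrals in (13) have bounded time derivatives.

*Step 3: local smoothing.* Write $(\cdot,\cdot)$ for the $L^2$ product. Each derivative $v=v_r=\partial_ru$ satisfies

$$
\mathrm i\partial_tv=hv+[\partial_r,h]u,\qquad \|v\|_2+\|[\partial_r,h]u\|_2\le C .
$$

Choose a real $\xi\in C_c^\infty$ such that the translates $\xi_y=\xi(\cdot-y)$ satisfy $\sum_{y\in\mathbb Z^3}\xi_y^2=1$. We claim that

$$
\sup_y\int_J\|\xi_yv\|_{H^{1/2}}^2\,dt\le C. \tag{15}
$$

Take a real $\zeta\in C_c^\infty(\mathbb R)$ equal to one on the coordinate projections of $\operatorname{supp}\xi$, and a bounded $\phi$ with $\phi'=\zeta^2$. Put

$$
\Lambda=(1-\Delta)^{1/2},\qquad X=\sum_s\phi(x_s-y_s)\,p_s\Lambda^{-1}.
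$$

The operator $X$ has order zero, and $h-\frac12p^2$ has order one with regular coefficients. Their commutator is therefore bounded on $L^2$, uniformly in $y$ and $t$. With $\zeta_s=\zeta(x_s-y_s)$, we obtain

$$
\frac d{dt}\operatorname{Re}(v,Xv)=\sum_s\operatorname{Re}\big(v,\zeta_s^2p_s^2\Lambda^{-1}v\big)+O(1)=\sum_s\big\|\zeta_sp_s\Lambda^{-1/2}v\big\|_2^2+O(1).
$$

The second equality uses that commuting $p_s\Lambda^{-1/2}$ with a regular function gives an operator of order $-1/2$. The same fact and $|\xi_y|\le|\zeta_s|$ give

$$
\|\xi_yv\|_{H^{1/2}}^2\le C+2\sum_s\big\|\zeta_sp_s\Lambda^{-1/2}v\big\|_2^2 .
$$

Since $|(v,Xv)|\le C$, integration over $J$ proves (15).

*Step 4: the leading term.* The first term of (13) is a sum of expressions $\operatorname{Re}(v_r,\beta v_s)$ with $\beta=\partial_r\partial_sS_m$. We have

$$
\mathrm i[h,\beta]=\nabla\beta\cdot(p-A)-\tfrac{\mathrm i}2\Delta\beta ,
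$$

and $\partial_t\beta$ is regular. Using also $\sum_y\xi_y\nabla\xi_y=0$, we find

$$
\frac d{dt}(v_r,\beta v_s)=\sum_y\big(\xi_yv_r,\nabla\beta\cdot p\,(\xi_yv_s)\big)+O(1).
$$

Let $Q_y=y+Q_0$, where $Q_0$ is an open cube containing $\operatorname{supp}\xi$. By duality between $H^{1/2}$ and $H^{-1/2}$, the $y$-th term is at most

$$
C\,\|S_m\|_{C^4(Q_y)}\,\|\xi_yv_r\|_{H^{1/2}}\,\|\xi_yv_s\|_{H^{1/2}} .
$$

The coefficients are summable over the cubes. Indeed, Sobolev's embedding and bounded overlap give

$$
\sum_y\sup_J\|S_m\|_{C^4(Q_y)}\le C\Big(\|S_m(t_0)\|_{W^{8,1}}+\int_J\|\partial_tS_m\|_{W^{8,1}}\,dt\Big)\le C .
$$

The last bound holds because $\partial_tS_m=-L_m\nabla\cdot(j-\rho A)$, and both $\rho$ and $j-\rho A$ are bounded in $L^1$. Combining this with (15) proves (14).

*Step 5: averaging.* Each $f_\alpha$ has a bounded primitive, and $1/\Omega$ is nonincreasing. The second mean value theorem gives

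$$
\Big|\int_{t_0}^{t'}f_\alpha(\theta(s))\,ds\Big|\le\frac C{\Omega(t_0)},\qquad t'\in J .
$$

Integrating $\int_Jf_\alpha B_\alpha\,dt$ by parts and using (14), we see that $E_\ell$ changes by at most $C/\Omega(t_0)$ on $J$. Summing over consecutive unit intervals completes the proof. ∎

We can now state the main result. Part (a) holds for every range and for data far from equilibrium. Part (b) gives orbital stability of the contact ground states.

**Theorem 2.** *Let $\gamma_3\not\equiv0$. Let $\psi$ solve Eq. (1) with data in $H^1$, and put $u=e^{\mathrm iS}\psi$.*

*(a) Fix $N>0$ and $E_*>0$. There is a constant $C$ independent of $\ell$, and for each $\ell>0$ a constant $c_\ell>0$, such that the following holds. If $\|u(0)\|_2^2=N$ and $E_\ell[u(0)]\le-E_*$, then*

$$
\|u(t)\|_{H^1}\le C,\qquad \sup_{y\in\mathbb R^3}\int_{y+[0,1]^3}|\psi(t)|^2\ge\frac1C
$$

*whenever $\tau(t)\le c_\ell$.*

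*(b) Fix $N>N_c$ and $\varepsilon>0$. There are $\delta,\ell_0>0$, and for each $\ell\in(0,\ell_0]$ a constant $c_\ell>0$, such that the following holds. If*

$$
\big|\,\|u(0)\|_2^2-N\big|<\delta,\qquad E_\ell[u(0)]<e(N)+\delta, \tag{16}
$$

*then*

$$
\inf_{U\in\mathcal G_N}\big\|e^{\mathrm iS}\psi(t)-U\big\|_{H^1}<\varepsilon
$$

*whenever $\tau(t)\le c_\ell$.*

*The constants do not depend on the data or on $\Omega(\cdot)$. In particular, both conclusions hold*

- *for $0\le t\le c_\ell\Omega-1$, if the modulation is periodic with frequency $\Omega$;*
- *for all $t\ge0$, if $\Omega(t)=\Omega_0(1+t)^2$ with $\Omega_0\ge2/c_\ell$.*

*Proof.* (a) As long as $E_\ell[u(t)]\le-E_*/2$, Lemma 1 bounds $F_\ell$ and gives $\|u\|_{H^1}\le M$, with $M$ independent of $\ell$. Put $c_\ell=E_*/(4C_{\ell,M})$. By Lemma 2, the energy rises by at most $E_*/4$ while $\tau\le c_\ell$. By continuity, it cannot reach $-E_*/2$ during that time.

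It follows that $|V[n]|\ge E_*/2$. Since $\|n\|_9$ is bounded, interpolation gives a positive lower bound on $\|n\|_2\le\|u\|_4^2$. Hölder's and Sobolev's inequalities on unit cubes give

$$
\|u\|_4^4\le C\,\|u\|_{H^1}^3\,\sup_y\|u\|_{L^2(y+[0,1]^3)},
$$

which proves the second bound.

(b) We follow the argument of Cazenave and Lions [18], with Lemma 2 in place of energy conservation. There are $\delta,\ell_0>0$ such that, for $\ell\le\ell_0$, every function with mass within $\delta$ of $N$ and $E_\ell\le e(N)+2\delta$ lies within $\varepsilon$ of $\mathcal G_N$. Otherwise a sequence of counterexamples would contradict Theorem 1(iii).

By Lemma 1, these functions obey a common bound $\|u\|_{H^1}\le M$. Put $c_\ell=\delta/(2C_{\ell,M})$. Mass conservation and the continuity argument of part (a) keep $u(t)$ in this set while $\tau(t)\le c_\ell$.

Finally, $\tau(t)=(1+t)/\Omega$ for the periodic drive, and $\tau(t)\le2/\Omega_0$ for the chirped one. ∎

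The hypotheses hold on nonempty sets of data. For bounded $U\in H^1$ we have $n\to\rho$ in $L^2\cap L^3$ and $\nabla S\to\nabla(\gamma_2\rho+\gamma_3\rho^2)$ in $L^2$ as $\ell\to0$. Hence $E_\ell[U]\to E_0[U]$. Ground states are bounded, and $E_\ell$ is continuous on $H^1$ for $\ell>0$. Thus, for small $\ell$, condition (16) holds on an $H^1$ neighborhood of any given ground state.

Now let $N_c<\infty$ and fix any $\ell>0$. A test function $\varphi$ with $V[|\varphi|^2]<0$ gives

$$
E_\ell[\varphi(\cdot/\lambda)]=\lambda^3\big(V[|\varphi|^2]+o(1)\big)<0\qquad(\lambda\to\infty).
$$

So part (a) applies at every range once $N$ is large enough.

## 5. Conclusion

Modulating the three-body coupling binds a dipolar condensate with three-body attraction in all three dimensions, however strong the mean binary repulsion. This includes the regime $a>a_{dd}$, in which the undriven contact equation has no stationary state. The sign condition in Theorem 1 is necessary and sufficient for ground states of the averaged energy. For short-range interactions, the non-averaged dynamics stays near those states for a number of periods of order $\Omega^2$, and forever under a prescribed chirp. Lemma 1 and Proposition 1 give a precise form to the enhancement predicted in Ref. [12]: with three-body attraction, the averaged energy has a range-independent lower bound exactly when the three-body term is modulated.

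Theorem 2 requires $\ell>0$, with the frequency chosen after the range. We make no claim for the non-averaged equation at exactly $\ell=0$, where the drive couples resonantly to Faraday waves [10] and our drift estimate does not apply. The all-time statement uses a frequency and an amplitude that grow without bound. We have not optimized $c_\ell$, and the model omits three-body loss and quantum fluctuations. Uniqueness of the ground states and all-time stability under a strictly periodic drive are left open.
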